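# Hodge–Riemann Relations for the Intersection Product of Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wannerer equipped the polytope algebra with an intersection product and attached a finite-dimensional subalgebra to every finite set of facet directions. He conjectured an injective hard Lefschetz theorem and mixed Hodge–Riemann relations for these subalgebras, and he established them in degree one. We prove the conjecture in all degrees, including its equality case. The result holds more generally for all elements whose normal cones are generated by the given directions.

## 1. Introduction

McMullen's polytope algebra [M1] carries two multiplications. The classical one comes from Minkowski addition, and its Hodge theory underlies the convex geometric proof of the $g$-theorem [M2]. The second was found by Wannerer [W]. If $V$ is an $n$-dimensional euclidean space, it is given by
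$$[P]\cdot[Q]=\int_V[P\cap(x+Q)]\,dx .$$
The resulting graded algebra $\Pi^*(V)$ has $\Pi^n(V)=\mathbb R$ and a distinguished automorphism $\sigma$, the Euler–Verdier involution. Each polytope $P$ defines an element $\ell_P\in\Pi^1(V)$, which records its surface area measure.

Let $E$ be a finite set of one-dimensional subspaces spanning $V^*$. Following [W], let $\mathsf A^*(E)$ be the subalgebra generated by the $\ell_P$ for which all facet conormals of $P$ lie in members of $E$. The centrally symmetric $P$ among these generate a subalgebra $\mathsf A^*_+(E)$. The classes of those which, in addition, have a facet for every member of $E$ form an open cone $\mathsf K(E)\subseteq \mathsf A^1_+(E)$.

Wannerer conjectured in [W, Section 1.1] that $\mathsf A^*(E)$ satisfies the injective hard Lefschetz property and the Hodge–Riemann relations with respect to $\mathsf K(E)$. He proved this in degrees zero and one. We know of no earlier proof in any higher degree.

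### 1.1. Main results

**Definition 1.1.** Let $\widehat{\mathsf A}^*(E)\subseteq\Pi^*(V)$ consist of the elements whose normal cycle (Section 3.1) is a linear combination of cones generated by vectors from members of $E$.

This is a finite-dimensional graded algebra containing $\mathsf A^*(E)$. It also contains all homogeneous components of $[P]$, for every polytope $P$ cut out by halfspaces with conormals in members of $E$.

**Theorem 1.2.** *Let $0\le k\le n/2$ and $\ell_0,\dots,\ell_{n-2k}\in\mathsf K(E)$. Put $\ell=\ell_1\cdots\ell_{n-2k}$.*

*(a) Multiplication by $\ell$ is injective on $\widehat{\mathsf A}^k(E)$.*

*(b) If $x\in\widehat{\mathsf A}^k(E)$ is nonzero and $x\cdot\ell_0\cdot\ell=0$, then $\sigma(x)\cdot x\cdot\ell>0$.*

*In particular, Wannerer's conjecture holds for all $n$, $k$ and $E$.*

**Corollary 1.3.** *If $k\le l\le n-k$, then $\dim\mathsf A^k(E)\le\dim\mathsf A^l(E)$. The same holds for $\widehat{\mathsf A}^*(E)$ and $\mathsf A^*_+(E)$.*

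For $\mathsf A_+^*(E)$, the corollary is the Dowling–Wilson inequality for real configurations. That inequality was proved by Huh and Wang [HW] and extended to matroids in [BHMPW]; see also [AHL]. These papers embed the graded Möbius algebra in a module with a Kähler package. The same idea works for $\mathsf A^*_+(E)$, using the theorems of Karu [Ka] and Cattani [Ca] for a zonotope (Section 3.2).

The difficulty lies in the elements outside $\mathsf A^*_+(E)$. Hodge–Riemann relations are known for smooth valuations of both parities [BKW], but approximation loses strictness, and primitive subspaces can grow in the limit.

We filter the algebra by the number of successive jumps of a normal cycle across walls. This adapts the filtration of Varchenko and Gelfand [VG]; compare also [BV]. Leading terms are cycles on the lattice of flats of $E$, and a vanishing theorem for these cycles gives part (a) in Section 5.

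The leading terms of primitive elements have a further property, which we call smallness. In Section 6 we show that small cycles lift canonically to the algebra. In Section 7 we show that, in the middle degree, they exist only on direct sums of configurations of rank two and root systems of type $A_{2r}$. There the sign of the intersection form can be computed. Part (b) follows in Section 8.

**Remark 1.4.** As in the conjecture, the reference classes $\ell_i$ come from centrally symmetric polytopes, while $x$ is arbitrary. We do not treat nonsymmetric reference polytopes.

## 2. Preliminaries on configurations

A *configuration* is a finite set $E$ of one-dimensional subspaces spanning a euclidean space $W$ of dimension $n$. A *flat* is a sum of members of $E$. From now on we use projective language: *points*, *lines* and *planes* are flats of dimension $1$, $2$ and $3$. A point and a vector spanning it are denoted by the same letter.

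For a flat $F$, let $\pi_F\colon W\to W/F=F^\perp$ be the projection. The configurations induced in $F$ and $W/F$ are $E|F$ and $E/F$. A *cover* of $F$ is a flat containing $F$ with codimension one.

A flat is *Boolean* if its points are linearly independent. A line is *ordinary* if it is Boolean, and *long* otherwise. A plane is *split* if all but one of its points are collinear, and *connected* otherwise.

A flat is a *clique* if its points are the edge directions $p_i-p_j$ of a simplex. The simplex is then unique up to translation and multiplication by a nonzero scalar. A clique of dimension three is called a *tetrahedral plane*. It has six points, four long lines and three ordinary lines, and each point lies on exactly one ordinary line. If an ordinary line $uv$ is placed at infinity, the other four points form a parallelogram with sides in the directions $u$ and $v$. Its diagonals are the other two ordinary lines.

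The first lemma below is classical; see [Ku].

**Lemma 2.1.** *Let $n\ge2$. A function $a$ from $E$ to a real vector space vanishes if its sum over each flat of codimension one vanishes.*

*Proof.* We may assume that $a$ is real-valued and $a(W)\ge0$, where $a(F)$ denotes the sum over the points of $F$. A flat $F$ of codimension at least two has $d\ge2$ covers $G$, and $(d-1)a(F)=\sum_Ga(G)-a(W)$. By descending induction, $a(F)\le0$ for all proper flats. So all values of $a$ are nonpositive, and their sum is nonnegative. ∎

**Lemma 2.2.** *Let $a,b,c$ be pairwise nonparallel vectors with $a+b+c=0$, and let $T\subseteq W$ be finite and nonempty. For $u\in\{a,b,c\}$, let $\lambda_u\colon T\to\mathbb R\setminus\{0\}$ be such that $t\mapsto t+u/\lambda_u(t)$ is an involution of $T$. Then $\lambda_a+\lambda_b+\lambda_c$ is not identically zero.*

*Proof.* Choose a cubic form $\Psi$ with $\partial_u^3\Psi=12$ for $u=a,b,c$. For $t'=t+u/\lambda_u(t)$ we have $\lambda_u(t')=-\lambda_u(t)$. The trapezoidal rule gives
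$$\lambda_u(t)\big(\Psi(t')-\Psi(t)\big)=\tfrac12\big(\partial_u\Psi(t)+\partial_u\Psi(t')\big)-\lambda_u(t)^{-2}.$$
Sum over $t$ and $u$. The derivatives cancel, leaving $2\sum_t\Psi(t)\sum_u\lambda_u(t)=\sum_{t,u}\lambda_u(t)^{-2}>0$. ∎

## 3. Preliminaries on the polytope algebra

### 3.1. The algebra of cones

Let $W=V^*$. For a subspace $K$, let $\mathcal C_K$ be the span of the indicator functions of polyhedral cones in $K$, modulo equality almost everywhere on $K$. Grade $\mathcal C=\bigoplus_K\mathcal C_K$ by $\dim K$.

For $h\in\mathcal C_K$ and $h'\in\mathcal C_{K'}$, put $hh'=0$ if $K\cap K'\neq0$. Otherwise define $hh'\in\mathcal C_{K+K'}$ by
$$(hh')(z+z')=\sin(K,K')\,h(z)h'(z'),\qquad z\in K,\ z'\in K',$$
where $\sin(K,K')$ is the Jacobian of the addition map $K\times K'\to K+K'$. This makes $\mathcal C$ a commutative algebra. Let $x_K$ be the constant function $1$ on $K$, and put
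$$r_v=|v|\,\mathbf 1_{\mathbb R_{\ge0}v},\qquad r_0=0,\qquad y_v=\tfrac12(r_v-r_{-v}).$$
Then $y_{tv}=ty_v$, and $x_e=r_e+r_{-e}$ for a unit vector $e$.

For a list $S$ of vectors, write $r_S$ and $y_S$ for the corresponding products. Thus $r_S$ is the indicator function of the cone generated by $S$, multiplied by $|\bigwedge S|$. Let $\sigma$ be the automorphism $r_v\mapsto-r_{-v}$. It fixes $y_v$ and multiplies $x_K$ by $(-1)^{\dim K}$.

**Lemma 3.1.** *The normal cycle $\operatorname{nc}[P]=\sum_F\operatorname{vol}(F)\mathbf 1_{N(F,P)}$, where $F$ runs over the nonempty faces, defines an injective homomorphism of graded algebras $\Pi^*(V)\to\mathcal C$ that commutes with $\sigma$.*

*Proof.* Injectivity is [M1, Theorem 5]; see [W, Section 3.2]. For almost all $x$, the faces of $P\cap(x+Q)$ are the nonempty sets $F\cap(x+F')$, where the direction spaces of $F$ and $F'$ span $V$. Their normal cones are $N(F,P)+N(F',Q)$ [W, Sections 2 and 4]. By Fubini's theorem,
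$$\int_V\operatorname{vol}(F\cap(x+F'))\,dx=\sin(F^\perp,F'^\perp)\operatorname{vol}(F)\operatorname{vol}(F').$$
This proves multiplicativity. On $\Pi^k(V)$, the map $\sigma$ is $(-1)^k$ times the reflection in the origin, and the same holds on $\mathcal C^k$. ∎

Let $\mathcal C(E)$ be the subalgebra generated by the $r_{\pm v}$ with $v\in E$. Then $\widehat{\mathsf A}^*(E)=\operatorname{nc}^{-1}\mathcal C(E)$, and $\Pi^n(V)=\mathbb R$ corresponds to the constant functions on $W$. By [W, Section 10], the elements $x_F$ indexed by the flats form a basis of $\mathsf A_+^*(E)$, and
$$\mathsf K(E)=\Big\{\sum_{e\in E}c_ex_e:\ c_e>0\Big\}.$$

For a flat $F$ we have $x_Fr_S=x_Fr_{\pi_FS}$, and multiplication by $x_F$ is injective on $\mathcal C(E/F)$. Hence $r_v\mapsto r_{\pi_Fv}$ defines a surjective homomorphism $\pi_F\colon\mathcal C(E)\to\mathcal C(E/F)$, and
$$x_Fh=x_F\,\pi_Fh.\tag{1}$$

### 3.2. The centrally symmetric case

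For a projective simplicial fan $\Sigma'$ in $V$, let $\mathsf H(\Sigma')$ be the algebra of conewise polynomial functions modulo the ideal generated by linear functions. We use the following facts [M2, Br].

- The algebra satisfies Poincaré duality. It is generated by the support functions $\psi_P$ of polytopes $P\subseteq W$ with normal fan $\Sigma'$.
- The degree of a product of $n$ conewise linear support functions is $n!$ times the mixed volume.
- Each cone $\tau$ of dimension $n-k$ has a class whose pairing with $\psi_{P_1}\cdots\psi_{P_k}$ is a positive multiple of the mixed volume of the faces of $P_1,\dots,P_k$ selected by $\tau$.

**Theorem 3.2** (Karu [Ka]; Cattani [Ca, Theorem 4.4]). *Let $\Sigma$ be a projective fan in $V$. There are a projective simplicial subdivision $\Sigma'$ and a graded subspace $\mathsf{IH}\subseteq\mathsf H(\Sigma')$ with the following properties. The subspace contains $1$ and is stable under multiplication by conewise linear functions on $\Sigma$. If $k\le n/2$, if $\psi_0,\dots,\psi_{n-2k}$ are strictly convex conewise linear functions on $\Sigma$, and if $0\ne z\in\mathsf{IH}^k$ satisfies $z\psi_0\cdots\psi_{n-2k}=0$, then*
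$$(-1)^k\deg(z^2\psi_1\cdots\psi_{n-2k})>0 .$$

Here $\mathsf{IH}$ is the combinatorial intersection cohomology of [BBFK, BL]. The case $k=0$ is the positivity of mixed volumes.

**Proposition 3.3.** *Both statements of Theorem 1.2 hold for $\mathsf A^k_+(E)$.*

*Proof.* Let $\Sigma$ be the fan cut out by the hyperplanes $v^\perp$, $v\in E$, and let $\psi_v$ be the support function of $[0,v]$. If $v_1,\dots,v_k$ span $F$, then
$$\deg(\psi_{v_1}\cdots\psi_{v_k}\psi_P^{n-k})=(n-k)!\,|v_1\wedge\dots\wedge v_k|\operatorname{vol}(\pi_FP).$$
By Poincaré duality, $x_e\mapsto\psi_e$ for unit vectors $e$ extends to a homomorphism $\mathsf A_+^*(E)\to\mathsf H(\Sigma')$. It respects the degree maps, and its image lies in $\mathsf{IH}$.

The homomorphism is injective. Indeed, a cone of $\Sigma'$ spanning $F^\perp$ pairs nontrivially with the image of $x_F$, and trivially with the images of the other $x_{F'}$ of the same degree. Finally, $\mathsf K(E)$ is mapped to strictly convex functions on $\Sigma$. So Theorem 3.2 gives (b), and (b) implies (a). ∎

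## 4. Flag cycles

A *$p$-flag* is a chain of flats $K_1\subset\dots\subset K_p$ with $\dim K_i=i$.

**Definition 4.1.** For $0\le p\le q$, let $Z^{p,q}(E)$ be the space of functions $f$ on $p$-flags such that
$$f(K_1,\dots,K_p)\in\Lambda^pK_p\wedge\Lambda^{q-p}W,\qquad\sum_{K_i}f(K_1,\dots,K_p)=0\quad(0<i<p).$$
In the sum, all flats other than $K_i$ are fixed. We write $Z^j=Z^{j,j}$ and call its elements *cycles* of degree $j$.

These spaces are versions of the flag spaces of [SV], and $Z^j$ is closely related to the Artinian Orlik–Terao algebra [OT]. We need no results about either.

For an independent list $S$ of $j$ vectors from $E$, define $[S]\in Z^j(E)$ as follows. Each ordering $v_1,\dots,v_j$ of $S$ generates a flag, on which $[S]$ has the value $v_1\wedge\dots\wedge v_j$. All other values are zero. Put $[S]=0$ if $S$ is dependent. A cycle supported on the flags ending in a Boolean flat $K$ is a multiple of $[K]$.

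We use four operations.

- The *restriction* $f|_F$ retains the flags contained in $F$.
- The *boundary* $\partial f\in Z^{p-1,q}(E)$ is obtained by summing over $K_p$.
- The *contraction* $\pi_Gf\in Z^{p,q}(E/G)$ assigns to a flag of $E/G$ the sum of $\pi_G(f(K_\bullet))$ over the $p$-flags that project onto it.
- The *residue* $\operatorname{Res}_vf\in Z^{j-1}(E/v)$ of $f\in Z^j(E)$ is defined by $f(v,K_2,\dots,K_j)=v\wedge\operatorname{Res}_vf(K_2/v,\dots,K_j/v)$.

Contractions compose, and $\pi_G[S]=[\pi_GS]$. For a point $e$, the map $\pi_e$ commutes with restriction to flats containing $e$. It also commutes with $\partial$, because $\pi_e(\Lambda^pK_p)=0$ when $e\subseteq K_p$.

**Proposition 4.2.** *Let $p+q<n$. If $f\in Z^{p,q}(E)$ satisfies $\pi_ef=0$ for all $e\in E$, then $f=0$.*

*Proof.* We use induction on $n$. If $p=0$, then $f\in\Lambda^qW$ satisfies $f\wedge e=0$ for all $e$, so $f=0$.

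Let $p\ge1$, and let $H=\ker\lambda$ be a flat of codimension one. The interior product of $\lambda$ with $f|_H$ is zero if $p=q$. If $p<q$, it belongs to $Z^{p,q-1}(E|H)$ and is annihilated by all $\pi_e$ with $e\subseteq H$, so it vanishes by induction. Thus $f|_H\in Z^{p,q}(E|H)$. A second application of the induction hypothesis gives $\partial(f|_H)=0$.

Now fix $K_1,\dots,K_{p-1}$, and regard $f$ as a function of the point $K_p/K_{p-1}$ of $E/K_{p-1}$. We have shown that its sums over flats of codimension one vanish. Since $n-p+1\ge2$, Lemma 2.1 gives $f=0$. ∎

**Corollary 4.3.** *If $n\ge2j$, a cycle $f\in Z^j(E)$ is determined by its contractions $\pi_Gf$ along the flats of codimension $2j$.*

For $j=1$, this plays the role of the restriction result that is derived in [W, Section 11] from the existence of ordinary lines.

## 5. Construction of the symbol

Make $\mathcal M^j=\bigoplus_F\mathcal C_F\otimes Z^j(E/F)$, where $F$ runs over the flats, into an $\mathsf A_+^*(E)$-module by
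$$x_G(h\otimes f)=x_Gh\otimes\pi_{F+G}f\qquad(h\in\mathcal C_F).$$

**Lemma 5.1.** *There is an $\mathsf A_+^*(E)$-linear map $D^j\colon\mathcal C(E)\to\mathcal M^j$ with*
$$D^jr_S=\sum_{S=S_0\sqcup S_1,\ |S_1|=j}r_{S_0}\otimes[\pi_{\operatorname{span}S_0}S_1].\tag{2}$$
*If $D^{j+1}h=0$, then $D^jh=\sum_Fx_F\otimes f_F$ for certain $f_F\in Z^j(E/F)$.*

*Proof.* Let $K'$ be a hyperplane in $K$ with unit normal $\nu$. The *jump* of $h\in\mathcal C_K$ across $K'$ is
$$z\mapsto\lim_{\varepsilon\downarrow0}\big(h(z+\varepsilon\nu)-h(z-\varepsilon\nu)\big)\nu,$$
which is defined for almost all $z\in K'$. For independent $S$, the jump of $r_S$ is $r_{S\setminus v}\otimes\pi_{K'}v$ if $K'$ is spanned by $S\setminus v$ for some $v\in S$. Otherwise it is zero.

Given a chain of covers $F=K_0\subset\dots\subset K_j=K$, take the $j$ successive jumps from $K$ down to $F$ and form the wedge product of the normals in the order of the chain. This linear operation is given on monomials by (2). For dependent $S$ both sides of (2) vanish. So $D^j$ is well defined.

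Apply (2) to $x_er_S=r_er_S+r_{-e}r_S$. The terms with $\pm e\in S_1$ cancel, and the others add up to $x_eD^jr_S$. This proves linearity over $\mathsf A_+^*(E)$.

On each flag, $D^jh$ is a piecewise constant function on $F$ whose walls lie in flats. Its jumps are recorded by $D^{j+1}h$. If they all vanish, the function is constant. ∎

We say that $h$ has *order at most $j$* if $D^{j+1}h=0$, and we then call $D^jh$ its *symbol*. Elements of degree $k$ have order at most $k$. Since $D^0$ is the identity, only zero has order at most $-1$.

For a flat $G$, put
$$\rho_G\Big(\sum_Fx_F\otimes f_F\Big)=\sum_{F\subseteq G}x_F\otimes\pi_Gf_F\in\mathsf A_+^*(E|G)\otimes Z^j(E/G).$$
This map turns multiplication by $\ell_i=\sum c_ex_e\in\mathsf K(E)$ into multiplication of the first factor by $\ell_i|_G=\sum_{e\subseteq G}c_ex_e\in\mathsf K(E|G)$.

**Lemma 5.2.** *Let $h\in\mathcal C^k(E)$ have order at most $j\le k$ and symbol $\sum x_F\otimes f_F$. Suppose that a product of $m$ elements of $\mathsf K(E)$ annihilates $h$. Then $\pi_Gf_F=0$ whenever $F\subseteq G$ and $\dim G=2(k-j)+m$.*

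*Proof.* The restricted product annihilates $\rho_GD^jh$. By Proposition 3.3, it acts injectively on $\mathsf A_+^{k-j}(E|G)$. ∎

*Proof of Theorem 1.2(a).* Let $h\in\mathcal C^k(E)$ satisfy $h\ell=0$ and have order at most $j$, where $0\le j\le k$. By Lemma 5.2, $\pi_Gf_F=0$ for all $G\supseteq F$ of codimension $2j$. Since $\dim W/F=n-k+j\ge2j$, Corollary 4.3 gives $f_F=0$. So $h$ has order at most $j-1$. Descending induction on $j$ yields $h=0$. ∎

## 6. Small cycles

**Definition 6.1.** A cycle $f\in Z^j(E)$ is *small* if $\pi_Gf=0$ for all flats $G$ of codimension less than $2j$. The space of small cycles is denoted by $X^j(E)$.

Thus $X^0(E)=\mathbb R$, and $X^j(E)=0$ if $n<2j$. Contractions of small cycles are small.

**Lemma 6.2.** *Let $j\ge1$ and $f\in X^j(E)$. Then every residue of $f$ is small, and $\partial f=0$.*

*Proof.* For the first claim we may assume that $j\ge2$ and $n\ge2j$. Fix a flat $G$ of codimension $2j-3$ and a $(j-1)$-flag $\Phi$ of $E/G$. For points $v\subseteq G$, put
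$$a_f(v)=v\otimes(\pi_G\operatorname{Res}_vf)(\Phi).$$
The second factor lies in a fixed one-dimensional space, so we may regard $a_f$ as an element of $Z^1(E|G)$.

The flags contributing to $a_f(v)$ are those with $K_1=K_j\cap G=v$ and $\pi_GK_{i+1}=\Phi_i$. If $G'\subseteq G$, such a flag meets $G'$ trivially exactly when $v\not\subseteq G'$. Hence $\pi_{G'}a_f=a_{\pi_{G'}f}$. This vanishes when $G'$ has codimension two in $G$. Corollary 4.3 gives $a_f=0$, which proves the first claim.

If $j=1$, the vector $\partial f$ lies in every flat of codimension one, so it is zero. The general case follows by taking $j-1$ residues. ∎

### 6.1. The three-dimensional case

Consider a tetrahedral plane with vertices $p_1,\dots,p_4$, and let $(i,j,k,l)$ be an even permutation of $(1,2,3,4)$. For the point $v=p_j-p_i$ and the long line $K$ parallel to the face $p_ip_jp_k$, put
$$o_v=(p_j-p_i)\wedge(p_l-p_k),\qquad A_K=(p_j-p_i)\wedge(p_k-p_i).$$
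Opposite edges have opposite values of $o$. The two long lines $K,K'$ through $v$ satisfy $A_K+A_{K'}=-o_v$.

The next proposition treats a borderline case of Proposition 4.2. The analytic part of its proof follows the argument behind Bogomolov's theorem on invertible subsheaves of $\Omega^1$ [Bo].

**Proposition 6.3.** *Let $n=3$ and let $W$ be connected. Suppose that $0\neq g=(g_v)\in Z^{1,2}(E)$ satisfies $\pi_eg=0$ for all $e$. Then $W$ is tetrahedral, and $g_v=c\,o_v$ for a constant $c$.*

*Proof.* The hypothesis says that
$$\sum_{v\subseteq P}g_v\in\Lambda^2P\quad\text{for every line }P.\tag{3}$$
Proposition 4.2, applied to $\partial g$, gives $\sum_vg_v=0$. Let $S$ be the support of $g$, so that $m=|S|\ge2$.

Suppose that $S$ lies on a line. By (3), each point off that line lies in the two-dimensional subspaces determined by all the $g_v$. There is at most one such point, contrary to connectedness. Hence $S$ spans $W$.

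Call a line *connecting* if it contains at least two points of $S$. If it contains exactly two, $v$ and $w$, then (3) forces it to be the subspace determined by $g_v$. So each point of $S$ lies on at most one such line.

*Step 1. There are no rational weights $b_v\ge0$ on $S$ with total weight $1$ such that every connecting line $P$ has weight $b(P)<1/2$.*

Write $g_v=v\wedge v'$, and regard vectors as linear functions on $W^*\otimes\mathbb C$. Consider the quadratic differential
$$\Theta=\sum_{v\in S}\Big(dv\,dv'-\frac{v'}{v}\,dv^2\Big),\qquad\text{that is,}\qquad\Theta_\xi(\eta)=\sum_{v\in S}\frac{v(\eta)}{v(\xi)}\,g_v(\xi,\eta).$$
Since $\sum g_v=0$, it is unchanged by $\eta\mapsto\eta+t\xi$. It therefore defines a rational section of $\operatorname{Sym}^2\Omega^1(2)$ on $\mathbb{CP}^2$. It has a pole along each curve $\{v=0\}$ with $v\in S$, so it is nonzero.

Let $e\in S$ and $e(\xi)=e(\eta)=0$. The ratio $v(\eta)/v(\xi)$ is the same for all $v\ne e$ on a given line through $e$. By (3), the terms with $v\neq e$ add up to zero. Take affine coordinates $(z,t)$ in which $\{e=0\}$ is $\{z=0\}$. Near a general point of this curve we obtain
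$$\Theta=z\Big(a_1\frac{dz^2}{z^2}+a_2\frac{dz}{z}\,dt+a_3\,dt^2\Big)\tag{4}$$
with holomorphic $a_i$. The discriminant of $\Theta$ is locally $a_2^2-4a_1a_3$, so it has no poles. It is a section of $(\Omega^2)^{\otimes2}(4)=\mathcal O(-2)$, and hence zero. Thus $\Theta$ is a rational multiple of the square of a rational one-form.

Blow up all intersection points of the curves $\{v=0\}$, $v\in S$. Their reduced total transform $D$ has normal crossings. Near a blown-up point, $\Theta$ is a combination with holomorphic coefficients of terms $dz\,dz'$ and $dv^2/v$, where $z,z',v$ are affine functions vanishing at that point. As a logarithmic quadratic differential, each such term vanishes along the exceptional curve. Together with (4), this shows that $\Theta$ is a holomorphic section of $\operatorname{Sym}^2\Omega^1(\log D)(-D)\otimes\mathcal O(2)$.

Suppose that weights $b$ as above exist, and put $\Theta_b=\Theta\prod v^{-2b_v}$. This is a finitely multivalued logarithmic quadratic differential. Its orders along the components of $D$ are at least $1-2b_v$ or $1-2b(P)$, and these numbers are positive. Choose independent $u_0,u_1,u_2\in S$. For small rational $\varepsilon>0$, the orders of $(u_i/u_0)^{2\varepsilon}\Theta_b$ are positive as well.

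Pass to a smooth projective surface, generically finite over the blow-up, on which the functions $(u_i/u_0)^\varepsilon$ are rational and $\Theta_b=\alpha^2$ for a rational one-form $\alpha$. Logarithmic forms pull back to logarithmic forms. So $\alpha$ and $(u_i/u_0)^\varepsilon\alpha$ are logarithmic and vanish to positive order along every curve lying over $D$. They are therefore holomorphic, and hence closed. It follows that $d(u_i/u_0)\wedge\alpha=0$ for $i=1,2$. Then $\alpha=0$, a contradiction.

*Step 2. The configuration is tetrahedral.*

Let $P$ contain the largest number $r$ of points of $S$. Step 1, applied to uniform weights, gives $r\ge m/2$. A point $w\in S$ off $P$ is joined to these $r$ points by distinct lines, and at least $r-1$ of those lines contain another point of $S$. Hence $m=2r$. Moreover, the other $r-1$ points of $S$ off $P$ lie on distinct lines through $w$, each of which meets $P$ in a point of $S$. In particular, $r\ge3$, and every line other than $P$ has at most three points of $S$.

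If $r\ge4$, delete one point of $S$ on $P$ and give equal weights to the remaining $2r-1$ points. This contradicts Step 1. So $r=3$, and $S$ consists of the vertices of a complete quadrilateral. It is therefore tetrahedral.

Suppose that $e\in E\setminus S$. For each $v\in S$, the line $ev$ is connecting: otherwise (3) would make it the subspace determined by $g_v$, which is the ordinary line of $S$ through $v$. So the connecting lines through $e$ partition $S$. This is impossible, because any two long lines of $S$ meet in $S$, and its three ordinary lines are not concurrent. Hence $E=S$.

Finally, $g_v=c_vo_v$ for certain numbers $c_v$. Condition (3) for the four long lines shows that these numbers are equal. ∎

### 6.2. The degree two case

**Proposition 6.4.** *Let $f\in X^2(E)$.*

*(a) The restriction of $f$ to every long line is zero.*

*(b) If $H$ is a connected plane and $f|_H\neq0$, then $H$ is tetrahedral, and $f$ is nonzero on each of its three ordinary lines.*

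*Proof.* We use induction on $n$. There is nothing to prove for $n<4$. So let $n\ge4$, and assume both statements for all $\pi_ef$. For a plane $H$, put $g^H=\partial(f|_H)$. If a line $K$ lies in $d_K$ planes, then $d_K\ge2$, and $\partial f=0$ gives
$$\sum_{H\supset K}g_v^H=(d_K-1)f(v,K).\tag{5}$$

*Step 1. For a connected plane $H$, we have $g^H_v=c_Ho_v$ if $H$ is tetrahedral, and $g^H=0$ otherwise.*

If $H/e$ is long, then $\pi_e(f|_H)=0$ by induction, so $\pi_eg^H=0$. If this applies to all points $e$ of $H$, the claim is Proposition 6.3.

Otherwise $H$ consists of two long lines through a point $e$, and $H/w$ is long for all $w\ne e$. Each $v\ne e$ lies on two ordinary lines $vw$ and $vw'$. Then $g_v^H\wedge w=g_v^H\wedge w'=0$, so $g_v^H=0$. Since $\sum_v g^H_v=0$, also $g^H_e=0$.

On a tetrahedral plane, it follows that there are numbers $\beta_v$ with
$$f(v,K)=\beta_vA_K\quad(K\text{ long}),\qquad f(v,K)=(c_H+\beta_v)o_v\quad(K\text{ ordinary}).\tag{6}$$
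The cycle relations say that opposite edges have the same $\beta$, and that $\beta$ sums to zero on each face. In particular, all four faces carry the same three numbers.

*Step 2. Proof of (a).*

Let $\mathcal L$ be the set of long lines on which $f$ is nonzero, and let $K\in\mathcal L$. Every plane through $K$ is connected. Indeed, if it had only one further point $w$, then $\pi_wf$ would be nonzero on a long line. By (5) and Step 1, $K$ lies in a tetrahedral plane, so it has three points.

Choose a triangle $p_1p_2p_3$ with these edge directions. Write $f(v,K)=\beta_vA_K$, and scale the triangle so that $\sum\beta_v^2=1$. Each tetrahedral plane $H\supset K$ determines a fourth vertex $q_H$. Equation (5) becomes
$$(p_2-p_1)\wedge\sum_Hc_H(q_H-p_3)=(d_K-1)\beta_{12}A_K,$$
together with its two cyclic permutations. Adding the three equations gives $\sum_Hc_H=0$. The equations then yield
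$$\sum_Hc_Hq_H=(d_K-1)\tau_K,\qquad\tau_K=\beta_{23}p_1+\beta_{13}p_2+\beta_{12}p_3\neq0 .$$

Let $|v|$ denote the length of the edge in direction $v$ of the tetrahedron $p_1p_2p_3q_H$. Up to a summand independent of $H$, the number $2\langle q_H,\tau_K\rangle$ equals $-\sum_{v\not\subseteq K}\beta_v|v|^2$. Since $\sum c_H=0$, summands independent of $H$ may be changed freely. Therefore
$$2(d_K-1)|\tau_K|^2=\sum_{H\supset K}\Big(\sum_{v\subseteq K}c_H\beta_v|v|^2-\sum_{v\subseteq H,\ v\not\subseteq K}c_H\beta_v|v|^2\Big).$$

If one face of $H$ belongs to $\mathcal L$, then all four do, and they prescribe the same size for the tetrahedron. Relabelling the vertices multiplies $c_H$ and $\beta$ by the same sign, and reflection in a point changes neither. So $c_H\beta_v|v|^2$ depends only on $H$ and $v$.

Now sum over $K\in\mathcal L$. Each edge of a tetrahedron lies in two faces and misses two, so the right-hand side adds up to zero. Hence $\mathcal L$ is empty. This proves (a). By (6), it also proves (b) for tetrahedral planes.

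*Step 3. Proof of (b).*

Suppose that $H$ is connected and not tetrahedral, and that $f|_H\ne0$. Fix a cover $J$ of $H$, and let $T$ be the set of points of $J$ outside $H$. Call two points of $J$ *neighbors* if $f$ is nonzero on the line they span. By (a), that line is ordinary. Call a point of $H$ *active* if it has a neighbor in $H$. Since $g^H=0$, it then has at least three.

For $w\in T$, the plane $J/w$ contains a copy of $H$, so it is connected. By induction:

(∗) Each point of $J/w$ lies on at most one line of $J/w$ on which $\pi_wf$ is nonzero.

We also note that if $vw$ is an ordinary line in a plane $H'$, then
$$(\pi_wf)(\pi_wv,H'/w)=\pi_wg_v^{H'}.\tag{7}$$

Fix a point $v$ of $J$. For each neighbor $u$, write $f(v,uv)=v\wedge\phi_u$ with $\phi_u\in J/v$. These vectors are pairwise nonparallel; let $S_v$ be the set of them. For a subspace $L$ spanned by two of them, let $s_L$ be the sum of the elements of $S_v\cap L$. Say that $L\ni\phi_u$ is *exceptional at $u$* if $s_L\notin\mathbb R\phi_u$. The following facts hold, the last by (7) and (∗).

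- If $|S_v\cap L|=2$, then $L$ is exceptional at both elements.
- If $L$ fails to be exceptional at two of its elements, then $s_L=0$.
- If $u\in T$, at most one $L$ is exceptional at $u$. If $\pi_u(f|_J)=0$, none is.

*Claim 1. An active point $v$ has no neighbor in $T$.*

Otherwise $S_v$ spans $J/v$. Let $s$ be the sum of its elements. If $s_L\ne0$, then $L\neq H/v$, so at most one element of $S_v\cap L$ comes from $H$. Hence $L$ is exceptional at some $w\in T$. Summing over the subspaces through $\phi_w$ gives $s\equiv s_L$ modulo $\phi_w$, so $0\neq s\in L$. By Lemma 2.1, some $s_L$ is nonzero. Thus $s\ne0$.

Let $\phi\in S_v$ be nonparallel to $s$. Summing $s_L$ over the $d\ge2$ subspaces $L$ through $\phi$ gives $s+(d-1)\phi\neq0$. So $L=\operatorname{span}(s,\phi)$ is one of these subspaces, and $s_L-s=(d-1)\phi$. This equation determines the direction of $\phi$ from $L$. Hence $S_v\cap L$ consists of $\phi$ and one element $\phi_w$ parallel to $s$.

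All subspaces $L$ through $\phi_w$ therefore contain exactly two elements of $S_v$. Since $H/v$ contains at least three, we have $w\in T$, and at least three subspaces are exceptional at $w$. This contradiction proves the claim.

Now let $v$ be active and $w\in T$. For each neighbor $u$ of $v$, the plane $H'=u+v+w$ has $g_v^{H'}=f(v,uv)\ne0$, by Claim 1. There are at least three such planes, so (7) and (∗) show that $vw$ is long. Likewise $uw$ is long, so $H'$ is connected. By Steps 1 and 2, $H'$ is tetrahedral, and $f$ is nonzero on its three ordinary lines.

Represent $T$ by vectors in an affine hyperplane of $J$ parallel to $H$. Let $w+t_v(w)$ be the third point of $vw$. The parallelogram in $H'$ shows that
$$t_u(w+t_v(w))=t_u(w),\qquad w+t_u(w)+t_v(w)\text{ is a neighbor of }w.\tag{8}$$
The lines $H'/w$ are at least three long lines through $\pi_wv$. So $J/w$ is not tetrahedral, and by induction $\pi_w(f|_J)=0$ for all $w\in T$.

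*Claim 2. For $w\in T$, the set $S_w$ does not span $J/w$.*

Let $e$ be a neighbor of $w$ with $\pi_e(f|_J)\ne0$. Then $e$ lies in $H$, and it is not active by Claim 1. So $e\not\subseteq H'$ for a plane $H'$ as above, and $J/e$ contains a copy of $H'$. By induction, $J/e$ is tetrahedral and equals this copy. Therefore $H/e$ is ordinary. As seen in Step 1, a connected plane has at most one such point $e$.

Thus exceptional subspaces occur at no more than one element of $S_w$. The first two facts above give $s_L=0$ for all $L$, and Lemma 2.1 proves the claim.

Fix an active point $v$, and let $u$ run over its neighbors. Apply Claim 2 and (8) at $w$ and at $w+t_v(w)$. The vectors $t_u(w)+t_v(w)$ span a two-dimensional space, and so do the vectors $t_u(w)-t_v(w)$. These two spaces together span $H$, so they meet in dimension one. The intersection contains all differences $t_u(w)-t_{u'}(w)$. Hence the vectors $t_u(w)$ lie on an affine line.

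Three neighbors $a,b,c$ of $v$ can therefore be scaled so that $a+b+c=0$. Writing $t_u(w)=u/\lambda_u(w)$, we get $\lambda_a+\lambda_b+\lambda_c=0$ on $T$. This contradicts Lemma 2.2. ∎

### 6.3. The higher degree case

A *cell* of $f\in Z^j(E)$ is a $j$-dimensional flat $K$ with $f|_K\ne0$.

**Proposition 6.5.** *Let $j\ge1$ and $f\in X^j(E)$. Every cell $K$ of $f$ is Boolean. Every cover of $K$ is Boolean or has one of the following types.*

- *Type $v$: its points are those of $K$ and those of a long line through a point $v$ of $K$.*
- *Type $uv$: its points are those of $K$ and those of a tetrahedral plane $Q$ through two points $u,v$ of $K$. In this case, replacing $uv$ by either of the other ordinary lines of $Q$ produces a cell.*

*Proof.* The first assertion is clear for $j=1$, and it is Proposition 6.4(a) for $j=2$. Let $j\ge3$, and let $R$ be the set of points $v$ of $K$ with $\operatorname{Res}_v(f|_K)\ne0$. By Lemma 6.2 and induction, $K/v$ is Boolean for $v\in R$.

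Hence each of the $j-1$ lines of $K$ through $v$ occurs in a flag that starts at $v$ and on which $f|_K$ is nonzero. By the cycle relation, each of these lines contains another point of $R$. So $R$ contains a basis of $K$. Consider any point of $K$. After the deletion of any one of its coordinates in this basis, at most one nonzero coordinate remains. As $j\ge3$, the point belongs to the basis. Thus $K$ is Boolean.

The second assertion is clear for $j=1$. Let $j\ge2$, let $v_1,\dots,v_j$ be the points of $K$, and let $H$ be a cover. Represent the other points of $H$ by a set $T$ in an affine hyperplane parallel to $K$, with coordinate axes in the directions $v_i$.

Take residues at all but two of the $v_i$, and apply Proposition 6.4(b). It shows that each projection of $T$ to a coordinate plane either lies on a line parallel to an axis, or is the vertex set of a rectangle with sides parallel to the axes. If no, one or two coordinates are nonconstant on $T$, we obtain the three listed cases. The statement about cells follows from the same application of Proposition 6.4(b).

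Suppose that three coordinates are nonconstant. After taking residues and rescaling, we may assume that $j=3$ and $T\subseteq\{0,1\}^3$, and that all three planes $H/v_i$ are tetrahedral. By Proposition 6.4(b), applied to $\operatorname{Res}_{v_i}f$, each $a\in T$ lies together with $v_i$ in a cell contained in $H$. So the line $av_i$ is ordinary. Thus $T$ consists of four pairwise nonadjacent vertices of the cube.

Fix $a\in T$. After changes of sign, the points of $H/a$ are
$$v_1,\ v_2,\ v_3,\ v_1+v_2,\ v_1+v_3,\ v_2+v_3 .$$
This plane is connected and has only three long lines. Since $\operatorname{Res}_af$ is nonzero on it, we have a contradiction to Proposition 6.4(b). ∎

Fix a vector on each point, and identify each cell with the set of its vectors. A small cycle has a unique expression $f=\sum_Kf_K[K]$ as a sum over its cells. We define its *lift* by
$$\tilde f=\sum_Kf_K\,y_K\in\mathcal C^j(E).$$
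The lift is linear in $f$ and independent of the chosen vectors. For $j=0$ we put $\tilde f=f$.

**Corollary 6.6.** *For $f\in X^j(E)$ and every flat $G$, the lift of $\pi_Gf$ is $\pi_G\tilde f$.*

*Proof.* It suffices to treat a point $G=e$. Fix a flat $H\supseteq e$ of dimension $j+1$. We claim that all cells $K\subseteq H$ not containing $e$ project to the same set of $j$ points. If $H$ is Boolean, there is at most one such cell. In type $v$, the cells differ only in the choice of a point on a line through $e$. In type $uv$, they differ only in the choice of an ordinary line of $Q$ missing $e$, and both choices project to the two points given by the long lines through $e$.

Hence the component of $\pi_e\tilde f$ in $\mathcal C_{H/e}$ has the form $\gamma\,y_{\pi_eK}$, and $(\pi_ef)|_{H/e}=\gamma[\pi_eK]$ with the same number $\gamma$. If $\gamma\ne0$, then $H/e$ is a cell of the small cycle $\pi_ef$, so its points are exactly those of $\pi_eK$. ∎

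## 7. The middle degree case

This section supplies the positivity that Theorem 3.2 does not provide.

**Theorem 7.1.** *Let $n=2j$. For $f,f'\in X^j(E)$, the function $\tilde f\tilde f'$ on $W$ is a constant $\langle f,f'\rangle$. This defines a positive definite form on $X^j(E)$.*

*Proof.* We may assume that $j\ge1$ and, by polarization, that $f=f'\neq0$. For a set $B$ obtained by removing one point from a cell, the equation $\partial f=0$ says that
$$\sum_uf_{B\cup u}\,u\in\operatorname{span}B.\tag{9}$$
The jump of $\tilde f^2$ across a hyperplane $H$ is
$$2\sum_{B,K}f_K\,y_By_K\otimes\pi_H\Big(\sum_uf_{B\cup u}u\Big),$$
where $K$ is a cell and $B\cup K$ spans $H$. By (9) this vanishes, so $\tilde f^2$ is constant.

To find its sign, we determine $E$ and $f$. Since $n=2j$, we have $\pi_ef=0$ for every point $e$. In particular, no cover of a cell is Boolean.

*Step 1. Let $K=B\cup v$ be a cell. It has exactly one cover of type $v$. The long line $P(K,v)$ of that cover contains all points $u$ for which $B\cup u$ is a cell, and*
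$$\sum_uf_{B\cup u}\,u=0.\tag{10}$$

Each cell $B\cup u\ne K$ lies in a unique cover of $K$, and that cover has type $v$. Consider a cover of type $v$ with long line $P$. The equations $\pi_ef=0$ for $e\subseteq P$ give $\sum_{u\subseteq P}f_{B\cup u}u=0$. If there are $d$ such covers, the sum in (9) is therefore $(1-d)f_Kv$. So $d=1$. Note that (10) has at least three nonzero terms.

*Step 2. Suppose that the cell $K=B\cup\{a,v\}$ has a cover of type $av$, with plane $Q$. Then it has only one. There are vectors $p,p',q,q'$ such that $Q$ is the clique with these vertices, $v$ and $a$ are the points $p-p'$ and $q-q'$, and, as sets of points,*
$$P(K,v)=\{v,p,p'\},\quad P(K,a)=\{a,q,q'\},\quad P(B\cup\{q,v\},v)=\{v,\,p-q',\,p'-q'\}.\tag{11}$$
*The last equation also holds with $q$ and $q'$ exchanged.*

Choose two further points $b,c$ of $P(K,a)$ such that $K_u=B\cup\{u,v\}$ is a cell for $u=a,b,c$. Scale them so that $a+b+c=0$. Let $\mathcal T$ be the set of long lines $t$ through $v$ such that the flat spanned by $B$ and $t$ has no points besides those of $B$ and $t$.

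For $t\in\mathcal T$, the cover $K_u+t$ of $K_u$ has type $v$ or type $uv$. In the first case put $\iota_ut=t$. In the second, let $\iota_ut$ be the other long line through $v$ in that cover. Then $\iota_u$ is an involution of $\mathcal T$, and its only fixed point is $P(K_u,v)$.

Consider an orbit of the three involutions with more than one element. Each line in it has three points, so it can be written as $t=\{v,m+v,m-v\}$, with $m$ unique up to sign. If $\iota_u$ moves $t$, the parallelogram in $t+u$ shows that $\iota_ut$ is represented by $m+u/\lambda_u(m)$ for a unique number $\lambda_u(m)\ne0$. If $\iota_u$ fixes $t$, put $\lambda_u(m)=0$. In both cases,
$$B\cup\{m-v,\ u+\lambda_u(m)(m+v)\}$$
is a cell, by Proposition 6.5 or by Step 1.

By Step 1, the three points $u+\lambda_u(m)(m+v)$ are collinear. Also $m\notin v+P(K,a)$, because $v$ lies on no long line of the cover of type $a$. Hence
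$$\lambda_a(m)+\lambda_b(m)+\lambda_c(m)=0 .$$
Lemma 2.2, applied to the set of all vectors $m$ representing lines of the orbit, shows that some $\lambda_u(m)$ vanishes.

Suppose, for instance, that $\lambda_a(m)=0$. Since the orbit is not a single line, we may rescale $a,b,c$ so that $\lambda_b(m)=1$ and $\lambda_c(m)=-1$. Then $\iota_bt$ and $\iota_ct$ are represented by $m+b$ and by $m-c=m+b+a$. These are distinct long lines in one cover of $K_a$, so $\iota_a$ exchanges them. The displayed relation now gives $\lambda_c(m+b)=0$ and $\lambda_b(m-c)=0$. So the orbit consists of three lines and contains the fixed point of each involution.

It follows that there is only one such orbit, and hence only one cover of type $av$. The line $P(K,v)$ has three points, and by symmetry so does $P(K,a)$. With $m$ as in the preceding paragraph, take $p=m+v$, $p'=m-v$, $q=-b$ and $q'=c$.

*Step 3. The space $W$ is a direct sum of flats $W_\alpha$ that together contain all points. Each $W_\alpha$ is a long line or a clique of even dimension.*

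Fix a cell $K=\{v_1,\dots,v_j\}$ and put $P_i=P(K,v_i)$. Write $i\sim l$ if there is a cover of type $v_iv_l$, and let $Q_{il}\subseteq P_i+P_l$ be its plane. Every point lies in some $P_i$ or $Q_{il}$. Since $n=2j$, we get
$$W=P_1\oplus\dots\oplus P_j,\tag{12}$$
and each point has at most two nonzero components.

Suppose that $i\sim l$ and $m\sim l$, with $i\ne m$. The pair of vectors in $P_l$ provided by Step 2 is unique up to a common factor. So we can choose pairs $p_s,p_s'\in P_s$, for $s=i,l,m$, such that $Q_{il}$ and $Q_{lm}$ are the cliques on the corresponding vectors.

Replace $v_m$ by $p_m$ to obtain a cell $K'$. By (11),
$$P(K',v_l)=\{v_l,\ p_l-p_m',\ p_l'-p_m'\}.$$
The plane $Q_{il}$ also gives a cover of $K'$ of type $v_iv_l$. By Step 2 and the uniqueness of the tetrahedron, there is a vector $o$ with
$$P(K',v_l)=\{v_l,\ p_l-o,\ p_l'-o\},\qquad P(K',v_i)=\{v_i,\ p_i-o,\ p_i'-o\}.$$
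Comparison gives $o=p_m'$ or $o=p_l+p_l'-p_m'$. In the second case the point $p_i-o$ would have three nonzero components. So $p_i-p_m'$ and $p_i'-p_m'$ are points. The same holds with $p_m$ in place of $p_m'$.

Thus $i\sim m$, and $Q_{im}$ is the clique on $p_i,p_i',p_m,p_m'$. Consequently, each connected component $I$ of the graph $\sim$ with $|I|\ge2$ gives a clique with vertices $0$ and $p_i,p_i'$ for $i\in I$. An isolated index $i$ gives the line $P_i$.

*Step 4. The sign.*

Equation (12) holds for every cell, and each long line lies in one $W_\alpha$. So every cell has $\frac12\dim W_\alpha$ points in $W_\alpha$. Each relation (10) involves only one summand. Hence $\tilde f\in\bigotimes_\alpha U_\alpha$, where $U_\alpha$ is the space of combinations of the $y_K$ that satisfy (10), with $K\subseteq W_\alpha$ Boolean of half the dimension.

By the argument at the start of the proof, multiplication defines a real bilinear form on each $U_\alpha$. On the tensor product, multiplication is a positive multiple of the product form. It suffices to show that each factor is positive definite.

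Let $W_\alpha$ be a line. In suitable orthonormal coordinates, its points are $v_i=(t_i,1)$. An element $\phi=\sum a_iy_{v_i}$ of $U_\alpha$ has $\sum a_i=0$. Evaluation at $(1,0)$ gives
$$\phi^2=-\frac14\sum_{i,l}a_ia_l|t_i-t_l|=\frac12\int_{\mathbb R}\Big(\sum_{t_i<t}a_i\Big)^2dt,$$
which is positive for $\phi\ne0$.

Let $W_\alpha$ be a clique with vertices $p_0,\dots,p_{2r}$, and put $y_{il}=y_{p_i-p_l}$. Its Boolean flats are the matchings of the vertices. For a matching with $r-1$ edges that misses $i,l,m$, relation (10) says that its extensions by $y_{il}$, $y_{lm}$ and $y_{mi}$ have equal coefficients. Such exchanges connect all matchings with $r$ edges. So $U_\alpha$ is spanned by
$$\mathrm{Pf}=\sum\operatorname{sgn}(i_0,\dots,i_{2r})\,y_{i_0i_1}y_{i_2i_3}\cdots y_{i_{2r-2}i_{2r-1}},$$
with one term for each matching.

Two terms have a nonzero product exactly when their edges form a spanning tree, which must then be a path. A cyclic permutation of $2r+1$ letters is even. Therefore
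$$\mathrm{Pf}^2=\sum y_{i_0i_1}y_{i_1i_2}\cdots y_{i_{2r-1}i_{2r}},$$
where the sum is over all orderings of the vertices.

Evaluate at $z=\sum_i(p_0-p_i)$. If $i_s=0$, then in the basis formed by the edges of the path, the first $s$ coordinates of $z$ are negative and the others are positive. All these bases span parallelepipeds of the same volume. So $\mathrm{Pf}^2$ is a positive multiple of $(2r)!\sum_{s=0}^{2r}(-1)^s=(2r)!$. ∎

## 8. The general case

*Proof of Theorem 1.2(b).* Call $h\in\mathcal C^k(E)$ *primitive* if $h\ell_0\ell=0$. We show that $\sigma(h)h\ell$ is a positive constant for every nonzero primitive $h$. By Lemma 3.1, this is enough.

Let $\mathcal X^j=\bigoplus_Fx_F\otimes X^j(E/F)$, a submodule of $\mathcal M^j$. Define
$$L_j\colon\mathcal X^j\to\mathcal C(E),\qquad L_j(x_F\otimes f)=x_F\tilde f .$$
By (1) and Corollary 6.6, this map is $\mathsf A_+^*(E)$-linear. For $|S|=j$, formula (2) gives $D^jy_S=1\otimes[S]$ and $D^{j+1}y_S=0$. Hence $L_js$ has order at most $j$ and symbol $s$.

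Suppose that $h$ is primitive and has order at most $j\le k$, and let $s_j$ be its symbol. Lemma 5.2 with $m=n-2k+1$ shows that $s_j\in\mathcal X^j$. Since $D^j$ and $L_j$ are module maps, $h_j=L_js_j$ is primitive. So $h-h_j$ is primitive and has order at most $j-1$. By descending induction,
$$h=\sum_{j=0}^kh_j,\qquad h_j=L_js_j,\qquad\ell_0\ell\,s_j=0 .$$

Let $i<j$. The product $\sigma(h_i)h_j\ell$ is a combination of terms $x_G\tilde f'\tilde f$, where $f\in X^j(E/F)$ and $G\supseteq F$ has codimension $i+j<2j$. By (1) and Corollary 6.6, $x_G\tilde f=0$. Since $\sigma(h_j)=(-1)^{k-j}h_j$, all mixed terms in $\sigma(h)h\ell$ vanish.

Now let $G$ have codimension $2j$. By Theorem 7.1, $X^j(E/G)$ has an orthonormal basis $(f_{G,\alpha})$. Write
$$\rho_Gs_j=\sum_\alpha z_{G,\alpha}\otimes f_{G,\alpha},\qquad z_{G,\alpha}\in\mathsf A_+^{k-j}(E|G).$$
If $s_j=\sum x_F\otimes f_F$, then $h_j^2\ell=\sum_{F,F'}x_Fx_{F'}\ell\,\tilde f_F\tilde f_{F'}$. The coefficient of $x_G$ in $x_Fx_{F'}\ell$ vanishes unless $F,F'\subseteq G$, and in that case it can be computed in $E|G$. Moreover, $x_G\tilde f_F\tilde f_{F'}$ is then the constant $\langle\pi_Gf_F,\pi_Gf_{F'}\rangle$. Writing $\deg_G$ for the coefficient of $x_G$, we obtain
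$$\sigma(h)\,h\,\ell=\sum_{j=0}^k\ \sum_{\operatorname{codim}G=2j}\ \sum_\alpha(-1)^{k-j}\deg_G\big(z_{G,\alpha}^2\,\ell_1|_G\cdots\ell_{n-2k}|_G\big).\tag{13}$$

We have $\dim G-2(k-j)=n-2k$, and $z_{G,\alpha}$ is annihilated by $\ell_0|_G\cdots\ell_{n-2k}|_G$. By Proposition 3.3, each term in (13) is nonnegative, and it is zero only if $z_{G,\alpha}=0$. For $G=0$ the term is simply the square of a real number.

If the whole sum vanishes, then $\rho_Gs_j=0$ for all $j$ and all $G$ of codimension $2j$. Corollary 4.3 gives $s_j=0$ for all $j$, and so $h=0$. ∎
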